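\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\FO}{\textsf{\upshape FO}}
\newcommand{\FOLL}{\textsf{\upshape FOLL}}
\newcommand{\DynFO}{\textsf{\upshape DynFO}}
\newcommand{\DynFOLL}{\textsf{\upshape DynFOLL}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\step}{step}

\title{Query maintenance under batch changes\\ with snapshots and rederivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why do circuits of depth $\bigO(\log\log n)$ suffice to absorb polylogarithmically many changes at once? Datta, Khan, Mukherjee, Tschirbs, Vortmeier and Zeume proved that they do for directed reachability, distances in acyclic and undirected graphs, context-free languages and tree isomorphism. We give a simpler proof. One lemma on derivation trees covers context-free languages, acyclic distances and tree isomorphism, each of which takes only two or three inference rules. Reachability is decided by comparing two small determinants, computed from an outdated copy of the graph.
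\end{abstract}

\section{Introduction}

A dynamic program keeps the answer to a query up to date while the input changes, with the help of stored auxiliary relations. The query is in \DynFO{} if first-order formulas can perform the updates \cite{PI}. When one tuple changes at a time, this is the case for reachability \cite{DKMSZ}, context-free languages \cite{GMS12} and tree isomorphism \cite{Etessami}.

Datta et al.\ \cite{main} asked what happens when many tuples change together. They introduced the class \DynFOLL, in which an update may take $\bigO(\log\log n)$ first-order rounds on a domain of size~$n$. We collect their main results in one statement.

\begin{theorem}[\cite{main}]\label{thm:main}
For every constant $c$, the following queries are in \DynFOLL{} under batches of up to $(\log n)^c$ insertions and deletions:
\begin{enumerate}[(a)]
\item reachability in directed graphs,
\item distances in acyclic graphs and in undirected graphs,
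\item membership in any fixed context-free language, and
\item isomorphism of rooted subtrees of a forest.
\end{enumerate}
\end{theorem}

The proof in \cite{main} designs and analyses a separate program for each query. The longest is the one for tree isomorphism. It compares pairs of trees with holes, maintains the numbers of isomorphic siblings, splits the pairs in four different ways, and needs another case analysis to get started. The same auxiliary relations underlie the recent result on planar isomorphism under single changes \cite{planar}, and we know of no later simplification.

We prove Theorem~\ref{thm:main} in the same model, without using any statement from \cite{main}. Table~\ref{tab} compares the two proofs. The further theorems of that paper, on spanning forests, matchings, colourings, tree decompositions and batches of more than polylogarithmic size, are not treated here.

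\begin{table}[t]
\centering\small
\begin{tabular}{@{}l|p{5.6cm}|p{4.9cm}@{}}
Query & Proof in \cite{main} & Proof here\\ \hline
reachability & adapts \cite{DMVZ}: updates inverses, discards failed primes, restarts & compares two small determinants\\ \hline
acyclic distances & path decomposition & two rules and Lemma~\ref{lem:rederive}\\
undirected distances & induction over a lemma of \cite{PDR} & triangle inequality\\ \hline
context-free languages & program of \cite{GMS12}, then three ways of combining intervals & two rules and Lemma~\ref{lem:rederive}\\ \hline
tree isomorphism & extension of \cite{Etessami}, sibling counts, four ways of splitting & a polynomial invariant, three rules and Lemma~\ref{lem:rederive}
\end{tabular}
\caption{Ingredients of the two proofs of Theorem~\ref{thm:main}.}\label{tab}
\end{table}

The proof uses two techniques, both built from known ideas.
\begin{itemize}
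\item The \emph{snapshot technique} (Section~\ref{sec:snapshot}) answers the query from data computed for a slightly older input, so the data never has to be repaired. This is the muddling technique \cite{DMSVZ} in the one-batch form of \cite{DKMTVZ}. We combine it with the matrix determinant lemma, which van den Brand and Saranurak \cite{BS} used for sequential oracles that handle one batch.
\item The \emph{rederivation technique} (Section~\ref{sec:rederive}) describes the query by inference rules. It forgets everything that may depend on a deleted rule and then derives what is missing, as in the delete-and-rederive algorithm for Datalog \cite{DRed}. The second phase composes derivations with one hole, as in classical depth reduction \cite{Ruzzo,VSBR,UvG}, and measures progress by the number of changes involved, as in \cite{main}.
\end{itemize}
Our main contribution is the general lemma behind the second technique and the observation that tree isomorphism is an instance of it. For the latter we use a variant of the tree polynomials of Liu \cite{Liu} and of Arvind, Datta, Faris and Khan \cite{ADFK}.

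\section{Preliminaries and setting}

\paragraph{Logic and circuits.}
Structures have domain $\{0,\dots,n-1\}$, and first-order (\FO) formulas may use $\le$, $+$ and $\times$. Polynomially bounded numbers are encoded as tuples. We assume that $n$ is large, since finitely many sizes can be hard-wired.

A \emph{round} redefines a fixed list of relations by \FO{} formulas. A computation is in \FOLL{} if it repeats a round $\bigO(\log\log n)$ times; this corresponds to uniform circuits of polynomial size, unbounded fan-in and depth $\bigO(\log\log n)$ \cite[Theorem~5.22]{Immerman}. Constantly many such computations can be run in sequence. Polynomially many can be run side by side, by giving the relations extra arguments. We use the standard facts that \FO{} can count, and hence enumerate, sets of polylogarithmic size \cite{DLM}, and can add polylogarithmically many numbers of $\bigO(\log n)$ bits \cite[Theorem~5.1]{HAB}.

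\paragraph{Dynamic programs.}
The input is initially empty, and the initial auxiliary relations must be \FO-definable. A \emph{batch} inserts or deletes at most $k=\lceil(\log n)^c\rceil$ edges, or changes at most $k$ positions of a word. A position holds one letter or is empty, and empty positions are skipped when the word is read. For queries on acyclic graphs or forests, the input is promised to remain in that class. A query is in \DynFOLL{} if, after each batch, its answer and the new auxiliary relations can be computed in \FOLL{} from the input and the old auxiliary relations. Our programs always store a copy of the previous input.

\paragraph{Testing polynomials.}
A \emph{test point} is a pair $(p,a)$ of a prime $p$ with $2n<p\le n^3$ and an element $a\in\F_p$. The value of $f\in\Z[x]$ at this point is $f(a)\bmod p$. The set of test points and the field operations of $\F_p$ are \FO-definable.

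\begin{lemma}\label{lem:test}
A non-zero $f\in\Z[x]$ of degree at most $2n$, with coefficients of absolute value at most $2^{n^2}$, is non-zero at some test point.
\end{lemma}
\begin{proof}
A non-zero coefficient has at most $n^2$ prime divisors. By Chebyshev's bound there are more than $n^2$ primes in $(2n,n^3]$, so $f$ is non-zero modulo one of them, say $p$. It then has at most $2n<p$ roots in $\F_p$.
\end{proof}

\section{The snapshot technique}\label{sec:snapshot}

Matrix inverses modulo small primes were used for reachability under batch changes in \cite{DMVZ}. That program updates the inverses and has to cope with primes for which they cease to exist. Our program (1)~computes inverses in the background for an older graph, the \emph{snapshot}, and (2)~accounts for all later changes with determinants of polylogarithmic dimension. The matrix of the current graph need not be invertible modulo any of the primes.

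Both steps use Csanky's algorithm \cite{Csanky}, which we recall. The bound for small matrices also appears in \cite{ADKSVV}.

\begin{lemma}\label{lem:det}
Let $p$ be a prime with $r\le n<p\le n^3$. The determinant of an $r\times r$ matrix $Z$ over $\F_p$ can be computed in $\bigO(\log^2 n)$ rounds, and in \FOLL{} if $r$ is polylogarithmic in $n$.
\end{lemma}
\begin{proof}
The elementary symmetric functions $e_0=1,e_1,\dots,e_r=\det Z$ of the eigenvalues of $Z$ satisfy Newton's identities
\[
e_j=\sum_{i=1}^{j}L_{j,j-i}\,e_{j-i},\qquad\text{where }L_{j,j-i}=(-1)^{i-1}\operatorname{tr}(Z^i)/j .
\]
Complete $L$ to a matrix indexed by $0,\dots,r$, with $L_{0,0}=1$ and zeros elsewhere. By induction on $j$ we have $(L^h)_{j,0}=e_j$ for all $h\ge j$. Hence $\det Z=(L^r)_{r,0}$. The powers of $Z$, and then those of $L$, are obtained by doubling in $\bigO(\log r)$ stages of matrix products. Each entry of a product, and each trace, is a sum of at most $r+1$ terms. Such a sum takes $\bigO(\log n)$ rounds of pairwise additions, and only one round if $r$ is polylogarithmic.
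\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main}(a))]
To \emph{preprocess} a graph with adjacency matrix $A_0$, we evaluate $M_0=I-xA_0$ at all test points and compute its inverse $B$ wherever it exists. By Lemma~\ref{lem:det} and Cramer's rule this takes $\tau=\bigO(\log^2 n)$ rounds.

The program has slots $0,\dots,\tau$, initially vacant. Slot $j$ holds the graph of $j$ batches ago, together with the state of its preprocessing after $j$ rounds. On each batch, every unfinished computation performs one round and moves to the next slot, and the new graph enters slot~$0$. This update is first-order. The snapshot is the graph in slot $\tau$. While that slot is vacant, the snapshot is the empty graph, for which $B=I$. In both cases it differs from the current graph in at most $\tau k$ edges.

Let $M_0$ be the matrix of the snapshot and $M=I-xA$ that of the current graph. Fix nodes $s,t$, and let $J$ be the matrix whose only non-zero entry is a $1$ at $(t,s)$. Expanding along row $t$ and applying Cramer's rule over the power series ring $\Z[[x]]$ gives
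\[
f:=\det(M+J)-\det M=\det M\cdot(M^{-1})_{s,t}=\det M\cdot\sum_{\ell\ge0}(A^\ell)_{s,t}\,x^\ell .
\]
Both $\det M$ and $\det M_0$ have constant term $1$. So $t$ is reachable from $s$ if and only if the polynomial $f\cdot\det M_0$ is non-zero. Up to sign, $f$ is a minor of $M$. In any minor of $M$ or $M_0$, the absolute values of the coefficients sum to at most $(n+1)^n$. Thus $f\cdot\det M_0$ has degree at most $2n$ and coefficients bounded by $(n+1)^{2n}\le2^{n^2}$. By Lemma~\ref{lem:test}, we only have to decide whether there is a test point at which $B$ exists and $f$ is non-zero.

Consider a test point at which $B$ exists. Let $S$ consist of $s$, $t$ and the endpoints of the edges in which the two graphs differ, and write $Z_S$ for the restriction of a matrix $Z$ to $S\times S$. If $Z$ vanishes outside $S\times S$, then $I+BZ$ is block triangular with diagonal blocks $I+B_SZ_S$ and $I$. Therefore $\det(M_0+Z)=\det M_0\cdot\det(I+B_SZ_S)$. We apply this to $\Delta=M-M_0$ and to $\Delta+J$, and find that $f$ is non-zero at the test point exactly if
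\[
\det\bigl(I+B_S(\Delta+J)_S\bigr)\ne\det\bigl(I+B_S\Delta_S\bigr).
\]
As $|S|\le2\tau k+2$, both matrices are \FO-definable, and Lemma~\ref{lem:det} decides the condition in \FOLL{} for all $s$, $t$ and test points in parallel.
\end{proof}

\section{The rederivation technique}\label{sec:rederive}

We now describe queries by inference rules and store which facts can be derived from which. \emph{Facts} are tuples of a fixed length, and one fact $\top$ stands for ``true''. A \emph{rule} $\gamma\leftarrow\delta,\varepsilon$ has a conclusion $\gamma\ne\top$ and two premises, which may be listed in either order. Premises that we omit are $\top$.

Let $\Gamma$ be a set of rules. A \emph{$\Gamma$-derivation of $\alpha$ from $\beta$} is a finite binary tree labelled with facts, with root $\alpha$, in which each inner node and its two children form a rule of $\Gamma$. One leaf, the \emph{hole}, is labelled $\beta$, and all other leaves are labelled $\top$. The path from the root to the hole is the \emph{spine}. A single node is a derivation of $\alpha$ from $\alpha$. We write $D(\Gamma)$ for the set of pairs $(\alpha,\beta)$ that have a $\Gamma$-derivation, and call $\alpha$ \emph{derivable} if $(\alpha,\top)\in D(\Gamma)$.

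The cost of updating $D(\Gamma)$ depends only on how often a single derivation can use a changed rule.

\begin{lemma}\label{lem:rederive}
Let $\Gamma,\Gamma'$ be sets of rules, and call a rule \emph{changed} if it belongs to exactly one of them. Suppose that every $\Gamma$-derivation and every $\Gamma'$-derivation applies changed rules at no more than $m$ nodes, where $m\ge2$. Then $D(\Gamma')$ can be computed from $\Gamma$, $\Gamma'$ and $D(\Gamma)$ in $\bigO(\log m)$ rounds.
\end{lemma}
\begin{proof}
We can pass from $\Gamma$ to $\Gamma\cap\Gamma'$ and then to $\Gamma'$. So assume that one of the two sets contains the other, and let $\Gamma^+$ be the larger one. The \emph{weight} $\mu(\alpha,\beta)\le m$ of a pair in $D(\Gamma^+)$ is the largest number of applications of changed rules in a $\Gamma^+$-derivation of $\alpha$ from $\beta$. Plugging one derivation into the hole of another shows that
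\begin{equation}\label{eq:super}
\mu(\alpha,\gamma)+\mu(\gamma,\beta)\le\mu(\alpha,\beta)
\end{equation}
whenever the left side is defined. In particular $\mu(\beta,\beta)=0$.

The program needs one first-order operation, which joins three derivations at a rule. For a set $R$ of rules and sets $X,Y$ of pairs, let
\[
\step_R(X,Y)=\bigl\{(\alpha,\beta)\mid
(\alpha,\gamma),(\delta,\beta)\in X\text{ and }(\varepsilon,\top)\in Y
\text{ for some }(\gamma\leftarrow\delta,\varepsilon)\in R\bigr\}.
\]

\emph{Forgetting.} Write $D=D(\Gamma)$. If $\Gamma\subseteq\Gamma'$, let $D_0=D$. Otherwise let $D_0$ be $D$ without the pairs of positive weight. These pairs are \FO-definable, as follows. The set $U=\step_{\Gamma\setminus\Gamma'}(D,D)$ consists of the pairs that have a $\Gamma$-derivation with a changed rule on the spine. In a derivation from $\top$ any leaf can serve as the hole, so $U$ contains every pair $(\varepsilon,\top)$ of positive weight. Hence the pairs of positive weight are exactly those in $U\cup\step_\Gamma(D,U)$. In both cases, $D_0$ is a subset of $D(\Gamma')$ that contains all of its pairs of weight $0$.

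\emph{Rederiving.} Let $D_{j+1}=D_j\cup\step_{\Gamma'}(D_j,D_j)$. All these sets are contained in $D(\Gamma')$. We show by induction on $\ell$ that $D_{2\ell}$ contains all pairs of $D(\Gamma')$ of weight less than $2^\ell$. Taking the least $\ell$ with $2^\ell>m$ then proves the lemma.

Let $(\alpha,\beta)\in D(\Gamma')$ satisfy $2^\ell\le\mu(\alpha,\beta)<2^{\ell+1}$. Fix a $\Gamma'$-derivation of $\alpha$ from $\beta$; we refer to its nodes by their labels. Let $\gamma$ be a lowest node with $\mu(\gamma,\beta)\ge2^\ell$, chosen among all nodes if $\beta=\top$ and among the nodes of the spine otherwise. Since $\mu(\beta,\beta)=0$, this node has two children $\delta,\varepsilon$. If $\beta\ne\top$, let $\delta$ be the one on the spine. The pairs $(\alpha,\gamma)$, $(\delta,\beta)$ and $(\varepsilon,\top)$ lie in $D(\Gamma')$. The first has weight less than $2^\ell$ by \eqref{eq:super}, and the second by the choice of $\gamma$. So both are in $D_{2\ell}$.

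If $\beta=\top$, the choice of $\gamma$ also gives $\mu(\varepsilon,\top)<2^\ell$, and thus $(\alpha,\top)\in D_{2\ell+1}$. For other $\beta$ we still have $\mu(\varepsilon,\top)\le\mu(\alpha,\beta)<2^{\ell+1}$, because any derivation of $\varepsilon$ from $\top$ can replace the subtree at $\varepsilon$. So $(\varepsilon,\top)\in D_{2\ell+1}$, by the induction hypothesis or the case just treated, and $(\alpha,\beta)\in D_{2\ell+2}$.
\end{proof}

To put a query into \DynFOLL, it now suffices to define a set $\Gamma$ of rules from the input in \FO{} such that
\begin{enumerate}[(i)]
\item the answer is \FO-definable from the input and the derivable facts,
\item for every batch, the old and new rules satisfy Lemma~\ref{lem:rederive} with $m=\bigO(k)$, and
\item $D(\Gamma)$ is \FO-definable for the empty input.
\end{enumerate}
Condition (iii) is automatic if, on the empty input, no rule has $\top$ as a premise. A lowest inner node of a derivation would need such a rule, so $D(\Gamma)$ is then the identity relation.

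\subsection{Acyclic and undirected distances}

Acyclic graphs are the easiest application, because a walk cannot repeat an edge.

\begin{proof}[Proof (of Theorem~\ref{thm:main}(b), acyclic graphs)]
Take facts $[u,v,d]$ with $1\le d<n$ and the rules
\[
[u,v,d+e]\leftarrow[u,w,d],[w,v,e]
\qquad\text{and}\qquad
[u,v,1]\leftarrow\top\quad\text{for each edge }(u,v).
\]
Then $[u,v,d]$ is derivable exactly if there is a path of length $d$ from $u$ to $v$, which gives (i). The edge rules used in a derivation form at most two walks, one before and one after the hole. So each edge is used at most twice, and (ii) holds with $m=2k$. The empty graph has no edge rules, which gives (iii).
\end{proof}

In undirected graphs walks can repeat edges, so we forget and rederive the distances themselves. The program is essentially that of \cite{main}. Its correctness rests on a path decomposition of the kind found in \cite{ABKCM,PDR}, for which we give a direct argument.

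\begin{proof}[Proof (of Theorem~\ref{thm:main}(b), undirected graphs)]
The program stores the distance function, and handles the deletions and the insertions of a batch one after the other. Let $d$ and $d'$ be the old and new distances. We define in \FO{} a function $d_0\ge d'$ with $d_0(u,u)=0$, and iterate
\[
d_{j+1}(u,v)=\min_w\bigl(d_j(u,w)+d_j(w,v)\bigr),
\]
replacing values above $n$ by $\infty$. This reaches $d'$ in $\bigO(\log k)$ rounds, provided that each new shortest path splits into $\bigO(k)$ pieces on whose pairs of endpoints $d_0$ equals $d'$.

For insertions, let $d_0$ be $1$ on the new edges and $d$ elsewhere, and split the path at its new edges.

For deletions, let $d_0(u,v)=\infty$ if $d(u,v)=d(u,y)+1+d(z,v)$ for some deleted edge $\{y,z\}$. Otherwise the distance has not changed, and we let $d_0(u,v)=d(u,v)$. This keeps the value of each surviving edge and all values in components without a deletion. Let $S$ be the set of endpoints of deleted edges. In the remaining components of the old graph, assign to each node a nearest node of $S$, its \emph{centre}. If $u$ and $v$ have the same centre, then for every deleted edge $\{y,z\}$
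\[
d(u,v)\le d(u,S)+d(v,S)<d(u,y)+1+d(z,v),
\]
so $d_0(u,v)=d'(u,v)$. Now follow a new shortest path: jump to its last node with the same centre as the current node, take one edge, and repeat. No centre is used for two jumps, so there are at most $2|S|\le4k$ pieces.
\end{proof}

\subsection{Context-free language membership}

Here the rules are those of the Cocke--Younger--Kasami algorithm. The relation $D(\Gamma)$ then corresponds to the auxiliary relations of Gelade, Marquardt and Schwentick \cite{GMS12}, but their update formulas are not needed.

\begin{proof}[Proof (of Theorem~\ref{thm:main}(c))]
Emptiness of the word is first-order, so fix a grammar in Chomsky normal form for the non-empty words of the language. Let $w[i,j)$ be the word held by positions $i,\dots,j-1$. Take facts $[X,i,j]$ for non-terminals $X$ and $0\le i<j\le n$, and the rules
\begin{align*}
[X,i,j]&\leftarrow[Y,i,h],[Z,h,j]&&\text{if $X\to YZ$ is a production},\\
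[X,i,j]&\leftarrow\top&&\text{if $X\to\sigma$ is a production and $w[i,j)=\sigma$.}
\end{align*}
Then $[X,i,j]$ is derivable exactly if $X$ generates $w[i,j)$, which gives (i). A changed rule is of the second kind, and its interval contains a changed position. Within a derivation, the applications of rules of the second kind have disjoint intervals, so (ii) holds with $m=k$. The empty word has no such rules, which gives (iii).
\end{proof}

The extension in \cite{main} to context-free path queries on acyclic graphs follows in the same way. Let $i,h,j$ range over all nodes, let the second rule ask for an edge from $i$ to $j$ labelled $\sigma$, and obtain $m=2k$ as for acyclic distances.

\subsection{Tree isomorphism}

Let $(V,E)$ be an undirected forest. For nodes $u,v$, let $T(u,v)$ be the component of $v$ after removing the edge $\{u,v\}$ if it is present, rooted at $v$. Thus $T(v,v)$ is the whole tree of $v$, and $T(u,v)$ is the subtree at $v$ whenever $u$ is the parent of $v$. We maintain for all $u,v,u',v'$ whether $T(u,v)$ and $T(u',v')$ are isomorphic. This covers the formulations in \cite{Etessami,main}: in a directed forest the parent is part of the input, and for a root given as a parameter it is \FO-definable from the distances.

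The programs in \cite{Etessami,main} compare two trees by matching their children and counting them. We evaluate a polynomial for each tree separately and let unique factorisation do the matching, an idea that goes back to Miller and Reif \cite{MR}. For a rooted tree $T$ whose root has the subtrees $T_1,\dots,T_r$, where $r\ge0$, define
\[
P_T=2+x\,P_{T_1}\cdots P_{T_r}\in\Z[x].
\]
The use of Eisenstein's criterion in the next proof is taken from \cite{Liu,ADFK}.

\begin{lemma}\label{lem:poly}
Rooted trees $T,T'$ with at most $n$ nodes each are isomorphic if and only if $P_T$ and $P_{T'}$ agree at all test points.
\end{lemma}
\begin{proof}
Isomorphic trees have the same polynomial. For the converse, induction shows that $P_T$ is monic of degree $|T|$, is congruent to $x^{|T|}$ modulo $2$, and has constant term $2$. By Eisenstein's criterion it is irreducible. Induction also shows that its coefficients are non-negative and sum to $P_T(1)\le2+3^{|T|-1}\le3^{|T|}$.

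If $P_T$ and $P_{T'}$ agree at all test points, then $P_T=P_{T'}$ by Lemma~\ref{lem:test}. The monic irreducible factors of $(P_T-2)/x$, with multiplicities, are the polynomials of the subtrees at the children of the root. So these subtrees of $T$ and $T'$ can be paired off with equal polynomials. Paired subtrees are isomorphic by induction, and hence so are $T$ and $T'$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main}(d))]
We run one program for each test point $(p,a)$. For $0\le i\le n$, let $Q(u,v,i)$ be the product of $P_{T(v,w)}$ over all neighbours $w$ of $v$ with $w<i$ and $w\ne u$. Then $P_{T(u,v)}=2+x\,Q(u,v,n)$. Take facts $[u,v,i,q]$ with $q\in\F_p$ and the rules
\begin{align*}
[u,v,0,1]&\leftarrow\top,\\
[u,v,i+1,q]&\leftarrow[u,v,i,q]&&\text{if $i=u$ or $\{v,i\}\notin E$},\\
[u,v,i+1,q\cdot(2+aq')]&\leftarrow[u,v,i,q],\,[v,i,n,q']&&\text{if $i\ne u$ and $\{v,i\}\in E$}.
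\end{align*}
By induction on $|T(u,v)|$ and then on $i$, the fact $[u,v,i,q]$ is derivable exactly if $q$ is the value of $Q(u,v,i)$ at $(p,a)$. With Lemma~\ref{lem:poly}, this gives (i).

For (ii), say that the last two rules \emph{inspect} the pair $(v,i)$. A rule changes only if it inspects a changed edge. A derivation consists of chains $[u,v,j,\cdot],[u,v,j-1,\cdot],\dots$, and each chain inspects each pair $(v,i)$ at most once. From such a chain for $v$, at most one new chain branches off for each neighbour $i\ne u$. Different chains therefore correspond to different walks from a common start that never immediately reverse an edge. In a forest, different such walks end in different nodes. So each node $v$ has at most one chain, no pair is inspected twice, and (ii) holds with $m=2k$.

For the empty forest, $D(\Gamma)$ consists of $(\top,\top)$, the pairs $([u,v,i,1],\top)$, and the pairs $([u,v,j,q],[u,v,i,q])$ with $i\le j$. This gives (iii).
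\end{proof}

\section{Conclusion and discussion}

Context-free languages, acyclic distances and tree isomorphism are in \DynFOLL{} for a common reason: they have rules whose derivations look at each input tuple only a bounded number of times. Datta et al.\ \cite{main} ask for classes of queries on which maintenance under single changes extends to polylogarithmic batches. The queries with such rules, subject to conditions (i) and (iii), form one such class. For them, Lemma~\ref{lem:rederive} gives a \DynFO{} program when $k$ is constant and a \DynFOLL{} program when $k$ is polylogarithmic.

We do not know rules of this kind for directed reachability. Finding them would remove the need for snapshots and determinants.

\begin{thebibliography}{99}\small
\bibitem{ABKCM} Y. Afek, A. Bremler-Barr, H. Kaplan, E. Cohen, M. Merritt. Restoration by path concatenation: fast recovery of MPLS paths. \emph{Distributed Comput.} 15, 2002.
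\bibitem{ADFK} V. Arvind, S. Datta, S. Faris, A. Khan. Revisiting tree canonization using polynomials. arXiv:2408.10338, 2024.
\bibitem{ADKSVV} V. Arvind, S. Datta, A. Khan, S. Sharma, Y. Vasudev, S. R. Vasudevan. The parallel dynamic complexity of the abelian Cayley group membership problem. \emph{FSTTCS}, 2024.
\bibitem{BS} J. van den Brand, T. Saranurak. Sensitive distance and reachability oracles for large batch updates. \emph{FOCS}, 2019. arXiv:1907.07982.
\bibitem{main} S. Datta, A. Khan, A. Mukherjee, F. Tschirbs, N. Vortmeier, T. Zeume. Query maintenance under batch changes with small-depth circuits. \emph{MFCS}, LIPIcs 306, 46:1--46:16, 2024. arXiv:2407.20031.
\bibitem{planar} S. Datta, A. Khan, F. Tschirbs, N. Vortmeier, T. Zeume. Dynamic planar graph isomorphism is in DynFO. \emph{LICS}, 2026. arXiv:2604.22365.
\bibitem{DKMSZ} S. Datta, R. Kulkarni, A. Mukherjee, T. Schwentick, T. Zeume. Reachability is in DynFO. \emph{J. ACM} 65, 2018.
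\bibitem{DKMTVZ} S. Datta, P. Kumar, A. Mukherjee, A. Tawari, N. Vortmeier, T. Zeume. Dynamic complexity of reachability: how many changes can we handle? \emph{ICALP}, 2020. arXiv:2004.12739.
\bibitem{DMSVZ} S. Datta, A. Mukherjee, T. Schwentick, N. Vortmeier, T. Zeume. A strategy for dynamic programs: start over and muddle through. \emph{Log. Methods Comput. Sci.} 15, 2019.
\bibitem{DMVZ} S. Datta, A. Mukherjee, N. Vortmeier, T. Zeume. Reachability and distances under multiple changes. \emph{ICALP}, 2018. arXiv:1804.08555.
\bibitem{DLM} A. Durand, C. Lautemann, M. More. A simple proof of the polylog counting ability of first-order logic. \emph{SIGACT News} 38, 2007.
\bibitem{Csanky} L. Csanky. Fast parallel matrix inversion algorithms. \emph{SIAM J. Comput.} 5, 1976.
\bibitem{Etessami} K. Etessami. Dynamic tree isomorphism via first-order updates to a relational database. \emph{PODS}, 1998.
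\bibitem{GMS12} W. Gelade, M. Marquardt, T. Schwentick. The dynamic complexity of formal languages. \emph{ACM Trans. Comput. Log.} 13, 2012.
\bibitem{DRed} A. Gupta, I. S. Mumick, V. S. Subrahmanian. Maintaining views incrementally. \emph{SIGMOD}, 1993.
\bibitem{HAB} W. Hesse, E. Allender, D. A. M. Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. \emph{J. Comput. Syst. Sci.} 65, 2002.
\bibitem{Immerman} N. Immerman. \emph{Descriptive Complexity}. Springer, 1999.
\bibitem{Liu} P. Liu. A tree distinguishing polynomial. \emph{Discrete Appl. Math.} 288, 2021. arXiv:1904.03332.
\bibitem{MR} G. L. Miller, J. H. Reif. Parallel tree contraction, part 2: further applications. \emph{SIAM J. Comput.} 20, 1991.
\bibitem{PDR} C. Pang, G. Dong, K. Ramamohanarao. Incremental maintenance of shortest distance and transitive closure in first-order logic and SQL. \emph{ACM Trans. Database Syst.} 30, 2005.
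\bibitem{PI} S. Patnaik, N. Immerman. Dyn-FO: a parallel, dynamic complexity class. \emph{J. Comput. Syst. Sci.} 55, 1997.
\bibitem{Ruzzo} W. L. Ruzzo. Tree-size bounded alternation. \emph{J. Comput. Syst. Sci.} 21, 1980.
\bibitem{UvG} J. D. Ullman, A. Van Gelder. Parallel complexity of logical query programs. \emph{Algorithmica} 3, 1988.
\bibitem{VSBR} L. G. Valiant, S. Skyum, S. Berkowitz, C. Rackoff. Fast parallel computation of polynomials using few processors. \emph{SIAM J. Comput.} 12, 1983.
\end{thebibliography}

\end{document}
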